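\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.4in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conv}[equation]{Conventions}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\DD}{\mathsf{R}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\aut}{\mathsf{Aut}_{\FF}}
\newcommand{\chara}{\mathsf{char}}
\newcommand{\ord}{\operatorname{\mathsf{ord}}}
\newcommand{\degg}{\operatorname{\mathsf{deg}}}

\begin{document}

\title{Automorphisms of the Ore Extensions $\A_h$:\\ A Short Proof over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
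\maketitle

\begin{abstract}
A polynomial $h\in\FF[x]$ defines an algebra $\A_h$ with generators $x,y$ and
relation $yx-xy=h$. Building on work of Alev and Dumas, Benkart, Lopes, and
Ondrus determined the automorphism group of $\A_h$ for every nonconstant $h$
and every field $\FF$. We give a short, self-contained proof of their two main
theorems, which is the same in all characteristics. One divisibility relation
shows that automorphisms are triangular, and one product over the roots of $h$
gives the structure of the group. The triangularity argument needs only
surjectivity, and it also yields the isomorphism criterion for these algebras.
\end{abstract}

\section{Introduction}

Let $\FF$ be any field. For $h\in\FF[x]$, write $\A_h$ for the unital
associative $\FF$-algebra presented by generators $x,y$ and the relation
$[y,x]=h$, where $[a,b]=ab-ba$. Constant polynomials give the commutative plane
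and the Weyl algebra. The choices $h=x$ and $h=x^2$ give the enveloping algebra
of a non-abelian Lie algebra of dimension two and the Jordan plane.

When $h$ is nonconstant, every automorphism of $\A_h$ is triangular. This is
due to Alev and Dumas \cite[Prop.~3.6]{AD} in characteristic $0$. Benkart,
Lopes, and Ondrus removed the restriction on the field and described the
resulting group in their main results \cite[Thms.~8.3 and 8.6]{BLO}.%
\footnote{We use the numbering of the journal version. In the arXiv source,
these are Theorems 8.7 and 8.13.}
Bavula \cite{B0,Bp} later gave another proof of triangularity, based on the
classification of prime ideals of $\A_h$, and showed how to compute the group
from a given $h$. Kaygorodov, Lopes, and Mashurov \cite{KLM} related the
automorphisms to locally nilpotent and higher derivations. In characteristic
$0$, the case $h=x^n$ is treated by Su\'arez-\'Alvarez \cite{SA}, starting from
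the normal elements, and a description in terms of the coefficients of $h$ is
deduced from \cite{BLO} in \cite{BSM}.

This note proves the two theorems of \cite{BLO} in full. We assume only that
the powers of $y$ form a basis of $\A_h$ over $\FF[x]$, and that finite
subgroups of $\FF^*$ are cyclic. We obtain, in order:
\begin{itemize}
\item the surjective homomorphisms $\A_h\to\A_g$ and the isomorphism criterion
\quad (Section~3)
\item the decomposition $\aut(\A_h)=\FF[x]\rtimes\tau_\PP$, which is
\cite[Thm.~8.3]{BLO} \quad (Section~4.1)
\item the structure of $\tau_\PP$, which is \cite[Thm.~8.6]{BLO}
\quad (Section~4.2).
\end{itemize}
The first step is a reduced form of the argument of \cite{AD,BLO}, with the
normal elements, the units of $\A_h$, and the inverse map removed. In the
second, the two factors are recognized as a kernel and a stabilizer. In the
third, a single identity takes the place of the analysis of orbits in
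\cite{BLO}. Each part says what is taken from earlier work.

\section{Ore Extensions and Their Order Function}

\begin{conv}
\quad
\begin{itemize}
\item $\DD=\FF[x]$, and $\degg$ denotes the degree of an element of $\DD$;
\item homomorphisms of algebras are unital and $\FF$-linear;
\item when two algebras $\A_h$ and $\A_g$ occur together, their generators are
$x,y$ and $x,\tilde y$, respectively.
\end{itemize}
\end{conv}

The algebra $\A_h$ is the Ore extension of $\DD$ by the derivation
$r\mapsto r'h$. That is (see \cite[Ch.~2]{GW}), the powers of $y$ form a basis
of $\A_h$ as a left $\DD$-module, and $yr=ry+r'h$ for $r\in\DD$. If
$a=\sum_{i=0}^j r_iy^i$ with $r_i\in\DD$ and $r_j\neq0$, we call $j$ the
\emph{order} of $a$ and denote it by $\ord a$. The elements of order $0$ are
the nonzero elements of $\DD$. Moving $y$ past an element of $\DD$ creates only
a term of lower order, so $(ry^i)(sy^j)$ equals $rs\,y^{i+j}$ plus terms of
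lower order. Since $\DD$ is a domain, it follows that
\begin{equation}\label{eq:ord}
\ord(ab)=\ord a+\ord b\qquad\text{for all nonzero } a,b\in\A_h.
\end{equation}

\section{The Surjections $\A_h\to\A_g$}

The idea of combining commutators with the degree in $y$ comes from the proof
in \cite[Prop.~3.6]{AD} and \cite[Lem.~8.1]{BLO}; Iyudu \cite{I} also uses the
commutator ideal for the Jordan plane. In \cite{BLO}, one shows that $h$ is
normal, identifies the smallest ideal with commutative quotient in both
algebras, and uses the description of the units to conclude that an isomorphism
sends $h$ into $\FF^*g$. That conclusion is then passed to the argument of
\cite{AD}. We bypass it, since it is enough to know that the image of $h$
divides $g$.

\begin{thm}\label{T:surj}
Let $\degg h\geq1$ and $g\neq0$. Every surjective homomorphism
$\theta:\A_h\to\A_g$ has the form
\begin{equation}\label{eq:tri}
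\theta(x)=\alpha x+\beta,\qquad \theta(y)=\gamma\tilde y+f,
\qquad\text{where}\quad h(\alpha x+\beta)=\alpha\gamma\,g(x),
\end{equation}
with $\alpha,\gamma\in\FF^*$, $\beta\in\FF$, and $f\in\DD$. Conversely, any
such $\alpha,\beta,\gamma,f$ define an isomorphism.
\end{thm}

\begin{proof}
Put $X=\theta(x)$ and $Y=\theta(y)$. By the defining relation, reducing
coefficients modulo $h$ is a homomorphism from $\A_h$ to the commutative
polynomial ring $(\DD/h\DD)[y]$. Its kernel $h\A_h$ therefore contains every
commutator. As $\theta$ is onto, $g=[\tilde y,x]$ is the image of a commutator,
so
\begin{equation}\label{eq:div}
g=h(X)\,b\qquad\text{for some } b\in\A_g.
\end{equation}
By \eqref{eq:ord}, $h(X)$ has order $0$. Hence $X\in\DD$, for otherwise $h(X)$
would have order $\degg h\cdot\ord X>0$.

Since $\theta$ is onto, $Y\notin\DD$, and each nonzero element of $\A_g$ is a
sum $\sum_{i=0}^j s_iY^i$ with $s_i\in\FF[X]\subseteq\DD$ and $s_j\neq0$. Such
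a sum has order $j\cdot\ord Y$. For the element $x$, this forces $j=0$. Thus
$x\in\FF[X]$, and $X$ has degree one, say $X=\alpha x+\beta$. For the element
$\tilde y$, it forces $j=\ord Y=1$. Thus $Y=\gamma\tilde y+f$ with
$\gamma,f\in\DD$ and $s_1\gamma=1$, so $\gamma\in\FF^*$. The relation
$h(X)=[Y,X]$ now reads $h(\alpha x+\beta)=\alpha\gamma g$.

Conversely, the last equation is exactly the condition for \eqref{eq:tri} to
define a homomorphism. This homomorphism is onto because its image contains $x$
and $\tilde y$. It is injective because it sends an element of order $j$ to an
element of order $j$.
\end{proof}

The isomorphism criterion \cite[Thm.~8.2\,(i)]{BLO} follows at once, although
we do not need it below.

\begin{cor}
For any $g,h\in\DD$, we have $\A_h\cong\A_g$ exactly when
$h(\alpha x+\beta)\in\FF^*g$ for some $\alpha\in\FF^*$ and $\beta\in\FF$.
\end{cor}

\begin{proof}
If one polynomial is zero, both conditions say that the other is zero, since
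$\A_h$ is commutative only for $h=0$. If both are nonzero constants, both
conditions hold, as we may rescale $y$. Otherwise, by symmetry, we may assume
$\degg h\geq1$ and $g\neq0$, and Theorem \ref{T:surj} applies.
\end{proof}

\section{The Automorphism Group of $\A_h$}

From now on, $n=\degg h\geq1$.

\subsection{The Semidirect Decomposition}

In the notation of \cite{BLO}, set
\[
\PP=\{(\alpha,\beta)\in\FF^*\times\FF\mid h(\alpha x+\beta)=\alpha^nh(x)\}.
\]
For $(\alpha,\beta)\in\PP$ and $f\in\DD$, Theorem \ref{T:surj} provides
automorphisms
\[
\tau_{\alpha,\beta}:\ x\mapsto\alpha x+\beta,\ \ y\mapsto\alpha^{n-1}y
\qquad\text{and}\qquad
\phi_f:\ x\mapsto x,\ \ y\mapsto y+f.
\]
Let $\tau_\PP=\{\tau_{\alpha,\beta}\mid(\alpha,\beta)\in\PP\}$. Since
$\phi_{f_1}\circ\phi_{f_2}=\phi_{f_1+f_2}$, the maps $\phi_f$ form a copy of
the additive group $\FF[x]$, and we denote this subgroup by $\FF[x]$ as well.

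\begin{thm}\label{T:decomp}
Let $h$ have degree $n\geq1$.
\begin{itemize}
\item[{\rm(i)}] Each automorphism of $\A_h$ equals
$\phi_f\circ\tau_{\alpha,\beta}$ for unique $f\in\DD$ and
$(\alpha,\beta)\in\PP$. In particular, $\phi_f=\tau_{\alpha,\beta}$ holds
exactly when $f=0$ and $(\alpha,\beta)=(1,0)$.
\item[{\rm(ii)}] The subgroup $\FF[x]$ is normal, $\tau_\PP$ is a subgroup, and
$\aut(\A_h)=\FF[x]\rtimes\tau_\PP$. The action is given by
\begin{equation}\label{eq:conj}
\tau_{\alpha,\beta}^{-1}\circ\phi_f\circ\tau_{\alpha,\beta}=\phi_{\tilde f},
\qquad \tilde f(x)=\alpha^{n-1}f\big(\alpha^{-1}(x-\beta)\big).
\end{equation}
\item[{\rm(iii)}] If $(\alpha,\beta)\in\PP$ and $\alpha\neq1$, then
$\tau_{\alpha,\beta}^{\,\ell}=\mathsf{id}$ if and only if $\alpha^\ell=1$.
\end{itemize}
\end{thm}

\begin{proof}
(i) When $g=h$, the leading coefficients in \eqref{eq:tri} give
$\gamma=\alpha^{n-1}$. So the automorphisms are the maps
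$x\mapsto\alpha x+\beta$, $y\mapsto\alpha^{n-1}(y+f)$ with
$(\alpha,\beta)\in\PP$ and $f\in\DD$. This map is
$\phi_f\circ\tau_{\alpha,\beta}$, and it determines $\alpha$, $\beta$, and $f$.

(ii) By (i), $\FF[x]$ is the kernel of the restriction homomorphism
$\aut(\A_h)\to\aut(\DD)$, and $\tau_\PP$ is the stabilizer of the line $\FF y$.
Hence the first is a normal subgroup and the second is a subgroup, and (i) says
that they are complementary. The left side of \eqref{eq:conj} fixes $x$ and
sends $y$ to $y+\alpha^{n-1}\tau_{\alpha,\beta}^{-1}(f)=y+\tilde f$.

(iii) Let $c=\beta/(1-\alpha)$. Then $\tau_{\alpha,\beta}$ multiplies the
generators $x-c$ and $y$ by $\alpha$ and $\alpha^{n-1}$, respectively.
\end{proof}

\subsection{The Structure of $\tau_\PP$}

Let $\G=\{\nu\in\FF\mid(1,\nu)\in\PP\}$ and
$\tau_{1,\G}=\{\tau_{1,\nu}\mid\nu\in\G\}$. Leading coefficients multiply when
affine maps are composed, so
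\[
\chi:\aut(\A_h)\to\FF^*,\qquad \chi(\phi_f\circ\tau_{\alpha,\beta})=\alpha,
\]
is a homomorphism. Its kernel is $\NN=\FF[x]\rtimes\tau_{1,\G}$. Its
restriction to $\tau_\PP$ has the same image and has kernel $\tau_{1,\G}$.
Comparing images of $x$ shows that
$\tau_{1,\mu}\circ\tau_{1,\nu}=\tau_{1,\mu+\nu}$, so that $\G$ is an additive
group, and that
\begin{equation}\label{eq:conjG}
\tau_{\alpha,\beta}^{-1}\circ\tau_{1,\nu}\circ\tau_{\alpha,\beta}
=\tau_{1,\alpha\nu}\qquad\text{for }(\alpha,\beta)\in\PP,\ \nu\in\G.
\end{equation}

It remains to find the image of $\chi$. Part (1) of the next lemma, and the use
of $\chi$, are as in \cite{BLO}. For part (2), we borrow the device from
Ivory's classical proof of Fermat's little theorem: multiply together the
elements of a set that is permuted by a scalar.

\begin{lemma}\label{L:roots}
Let $\Lambda$ be the set of roots of $h$ in an algebraic closure
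$\overline\FF$, and let $k=|\Lambda|$.
\begin{itemize}
\item[{\rm(1)}] $|\G|\leq k$. Thus $\G=\{0\}$ if $k=1$ or $\chara(\FF)=0$.
\item[{\rm(2)}] Let $(\alpha,\beta)\in\PP$ with $\alpha\neq1$, and put
$c=\beta/(1-\alpha)\in\FF$. Then $\alpha^{k-1}=1$ if $c\in\Lambda$, and
$\alpha^k=1$ if $c\notin\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(\alpha,\beta)\in\PP$, the injective map
$\lambda\mapsto\alpha\lambda+\beta$ sends the finite set $\Lambda$ into itself,
and so permutes it. Taking $\alpha=1$ gives $\lambda+\G\subseteq\Lambda$ for
any root $\lambda$, whence (1). In (2), we have
$(\alpha\lambda+\beta)-c=\alpha(\lambda-c)$, so multiplication by $\alpha$
permutes $S=\{\lambda-c\mid\lambda\in\Lambda,\ \lambda\neq c\}$. Therefore
\begin{equation}\label{eq:prod}
\alpha^{|S|}\prod_{s\in S}s\;=\;\prod_{s\in S}s\;\neq\;0,
\end{equation}
and $\alpha^{|S|}=1$. Here $|S|$ is $k-1$ if $c\in\Lambda$, and $k$ otherwise.
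\end{proof}

\begin{thm}\label{T:structure}
Let $h$ have degree $n\geq1$, and let $k$ be the number of its distinct roots
in $\overline\FF$.

\smallskip
\noindent{\rm(Case $k=1$)} \ Call the root $\lambda$.
\begin{itemize}
\item[{\rm(a)}] For $\lambda\in\FF$, we have
$\PP=\{(\alpha,(1-\alpha)\lambda)\mid\alpha\in\FF^*\}$, and $\chi$ identifies
$\tau_\PP$ with $\FF^*$. Thus $\aut(\A_h)=\FF[x]\rtimes\FF^*$, and in
\eqref{eq:conj},
\[
\tilde f(x)=\alpha^{n-1}f\big(\alpha^{-1}x-(\alpha^{-1}-1)\lambda\big).
\]
\item[{\rm(b)}] For $\lambda\notin\FF$, the group $\tau_\PP$ is trivial and
$\aut(\A_h)=\FF[x]$.
\end{itemize}
\noindent{\rm(Case $k\geq2$)} \ The quotient $\tau_\PP/\tau_{1,\G}$ is finite
and cyclic. If it is trivial, then $\aut(\A_h)=\NN$. If not, there is
$(\alpha,\beta)\in\PP$ with $\alpha\neq1$ such that one of $\alpha^{k-1}$,
$\alpha^k$ equals $1$ and
\[
\tau_\PP=\tau_{1,\G}\rtimes\langle\tau_{\alpha,\beta}\rangle,\qquad
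\aut(\A_h)=\NN\rtimes\langle\tau_{\alpha,\beta}\rangle,
\]
with the actions given by \eqref{eq:conj} and \eqref{eq:conjG}.
\end{thm}

\begin{proof}
Let $k=1$. By Lemma \ref{L:roots}, $\G=\{0\}$, and a pair
$(\alpha,\beta)\in\PP$ with $\alpha\neq1$ must have $c\in\Lambda$, that is,
$\lambda=\beta/(1-\alpha)\in\FF$. This proves (b) and shows in (a) that $\PP$
contains only the stated pairs. It contains all of them, because $h$ is a
scalar multiple of $(x-\lambda)^n$. The rest of (a) follows from Theorem
\ref{T:decomp}\,(ii).

Let $k\geq2$. By Lemma \ref{L:roots}, the image of $\chi$ consists of roots of
the nonzero polynomial $(t^k-1)(t^{k-1}-1)$. It is thus a finite subgroup of
$\FF^*$, hence cyclic, and it is isomorphic to $\tau_\PP/\tau_{1,\G}$. If it is
trivial, then $\aut(\A_h)=\ker\chi=\NN$. Otherwise, let
$\alpha=\chi(\tau_{\alpha,\beta})$ generate it. By Theorem
\ref{T:decomp}\,(iii), $\chi$ maps $\langle\tau_{\alpha,\beta}\rangle$
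isomorphically onto $\langle\alpha\rangle$. So
$\langle\tau_{\alpha,\beta}\rangle$ is a complement to the kernel of $\chi$,
both in $\tau_\PP$ and in $\aut(\A_h)$.
\end{proof}

\begin{exam}
Both alternatives for $k\geq2$ occur with $\G\neq\{0\}$. Let $\FF$ have $q>2$
elements, and consider
\[
h_1=x^q-x\qquad\text{and}\qquad h_2=(x^{q^2}-x)/(x^q-x).
\]
Any substitution $x\mapsto\alpha x+\beta$ multiplies $h_1$ by
$\alpha=\alpha^{\degg h_1}$ and $h_2$ by $1=\alpha^{\degg h_2}$. So in both
cases $\PP=\FF^*\times\FF$, $\G=\FF$, and the cyclic factor has $q-1$ elements.
For $h_1$, every $c\in\FF$ is a root, and $q-1=k-1$. For $h_2$, no $c\in\FF$ is
a root, and $q-1$ divides $k=q^2-q$.
\end{exam}

\begin{remark}
The identities \eqref{eq:div} and \eqref{eq:prod} carry the whole proof. The
first stands in for the study of the commutator ideal and its generators in
\cite{BLO}, and for the extension of scalars, prime ideals, and localization in
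\cite{B0,Bp}. The second does the work of three arguments in the proof of
\cite[Thm.~8.6]{BLO}: the treatment of a single root, the proof that $\alpha$
is a root of unity when there are several roots, and the determination of the
orbit sizes that gives the exponents $k$ and $k-1$.
\end{remark}

\end{document}
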